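\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[unicode=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\newcommand{\EE}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calD}{\mathcal D}
\newcommand{\calG}{\mathcal G}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\calL}{\mathcal L}
\newcommand{\calW}{\mathcal W}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
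\newcommand{\gap}{\operatorname{gap}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Ktop}{K_0^{\mathrm{top}}}

\begin{document}

\title[A sharp Balian--Low type theorem]{A sharp Balian--Low type theorem\\ for Riesz sequences in projective representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how close a space with a well localized Riesz basis can come to a space with more symmetry.
For a Gabor Riesz sequence with window in the Feichtinger algebra, we show that the Gabor space makes an angle of at least $45^\circ$ with every subspace that is invariant under a strictly larger group of time-frequency shifts.
The bound does not depend on the window, the lattice, or the dimension, and it is attained.
It follows from an integrality theorem for localized Riesz sequences in projective representations of exact groups, which also covers several windows, arbitrary index sets, nilpotent Lie groups, and all countable linear groups.
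The proof combines an averaging argument with a deformation of the cocycle in topological $K$-theory.
\end{abstract}

\subjclass[2020]{Primary: 42C15. Secondary: 22D10, 46L80.}
\keywords{Gabor systems; Riesz sequences; Balian--Low theorem; Additional invariance; Coherent systems; Twisted group algebras; Assembly map.}

\maketitle

\section{Introduction}

Good localization of a basis limits the symmetry of the space it spans.
The best known instance is the Balian--Low theorem, by which $L^2(\R^d)$ has no Gabor Riesz basis with a window in the Feichtinger algebra $S_0(\R^d)$.
The index set can be arbitrary here \cite{GOR}.
Recent developments include a classification of the lattices that carry well localized frames \cite{CP} and a version for nilpotent Lie groups \cite{EvV}.

Proper subspaces do have well localized Riesz bases, and for them the obstruction concerns \emph{additional invariance}.
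This was observed for shift-invariant spaces in \cite{ASW,TW} and for Gabor spaces over lattices of rational density in \cite{CMP,CMP2,CLPP}.
Caragea, Lee, Philipp, and Voigtlaender \cite{CLPV} removed the arithmetic restriction on the line.
They showed that if $g\in S_0(\R)$ generates a Riesz sequence over a lattice $\La\subset\R^2$, then no time-frequency shift outside $\La$ leaves its span invariant.

Their proof compares the number $1/\nu$, where $\nu$ is the order of the additional shift, with the set $\Z+\theta\Z$ of possible traces in an irrational rotation algebra.
This comparison is tied to one window and one dimension.
Already for rank four lattices the range of the trace can contain $1/\nu$.
Moreover, the conclusion only excludes \emph{exact} invariance.
The quantitative result in \cite{CLPVq} bounds the failure of invariance from below, but with a constant that depends on the window.

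We show that the obstruction has a fixed size, and that it does not rely on the Heisenberg group.
For closed subspaces $\calG,\calW$ of a Hilbert space, with orthogonal projections $P_\calG,P_\calW$, put
\[
  \gap(\calG,\calW):=\|P_\calG-P_\calW\|.
\]
This is the sine of the largest angle between the two spaces.
In the Gabor setting, where $\pi(x,\omega)=T_xM_\omega$, the result reads as follows.

\begin{thm}\label{t:gabor}
Let $\La\subset\R^{2d}$ be a lattice and let $g_1,\dots,g_N\in S_0(\R^d)$.
Assume that $(\pi(\la)g_j)_{\la\in\La,\,j\le N}$ is a Riesz basis for its closed linear span $\calG$.
\begin{enumerate}
\item[(a)] Let $H\supset\La$ be a closed subgroup of $\R^{2d}$ whose index $[H:\La]$ is infinite or does not divide $N$.
Then every $\pi(H)$-invariant closed subspace $\calW$ satisfies
\[
  \gap(\calG,\calW)\ge 1/\sqrt2 .
\]
\item[(b)] If $z$ has finite order $\nu$ in $\R^{2d}/\La$ and $\nu$ does not divide $N$, then
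\[
  \gap\bigl(\calG,\pi(z)\calG\bigr)\ge\sin(\pi/\nu).
\]
\end{enumerate}
For every $d$ and every $\nu\ge2$, both constants are attained by an orthonormal system with a single Schwartz window.
\end{thm}

The theorem of \cite{CLPV} is the case $d=N=1$, $\calW=\calG$ of part~(a).
For one window and $\nu=2$, part~(b) says that a shift by half a lattice vector carries some unit vectors of $\calG$ to vectors arbitrarily close to $\calG^\perp$, however the window is designed.

Our main result explains Theorem~\ref{t:gabor}.
It concerns a projective representation of a countable group $\Delta$ and a \emph{localized} family $(g_i)_{i\in I}$, in which boundedly many vectors are attached to each group element.
The family need not be an orbit.
Its \emph{density} is the average number of vectors per group element, computed with a \emph{mean}.
Means exist for all localized families if $\Delta$ is amenable, and for orbits of finite index subgroups in general.
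A cocycle is called \emph{real} if it is the exponential of a real-valued cocycle.
Precise definitions are given in Section~\ref{s:prelim}.
Let $R_\Delta$ be the ring obtained from $\Z$ by inverting the orders of the finite subgroups of $\Delta$, so that $R_\Delta=\Z$ if $\Delta$ is torsion-free.

\begin{thm}\label{t:main}
Let $\pi$ be a projective unitary representation, with real cocycle, of a countable exact group $\Delta$.
Let $\calG$ be the closed span of a localized Riesz sequence that admits a mean.
If
\[
  \gap(\calG,\calW)<1/\sqrt2
\]
for some $\pi(\Delta)$-invariant closed subspace $\calW$, then the density of the sequence is independent of the mean and belongs to $R_\Delta$.
\end{thm}

Amenable groups are exact, and so are all countable linear groups \cite{GHW}.
Thus the theorem applies to lattices in linear semisimple groups of any rank.
No irreducibility or square-integrability of $\pi$ is assumed.
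In Section~\ref{s:proof} we derive versions for orbits of subgroups, for nilpotent Lie groups, and for time-frequency molecules over arbitrary point sets.
The assumption on the cocycle cannot be dropped: a Wilson-type basis gives a counterexample over a torsion-free group.

The proof has three steps.
First, we place $P_\calG$ in a twisted crossed product, where it is equivalent to a diagonal projection that records the index set.
Second, we average $P_\calG$ over the group.
Below the angle $45^\circ$ the spectrum avoids $1/2$ throughout the averaging, and we obtain an invariant projection in the same $K$-class.
Third, we deform the cocycle to the trivial one.
Traces of general classes vary during this deformation, but the trace of a diagonal projection does not.
At the end of the deformation, Atiyah's $L^2$-index theorem, in the form due to L\"uck \cite{Lueck}, gives integrality.

Several ingredients are known.
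Localized bases were used to trivialize $K$-classes by Ludewig and Thiang \cite{LT1,LT2}.
Deformation of the cocycle goes back to Elliott \cite{Elliott}, and we use it in the form of \cite{ELPW}.
The second step rests on arguments from perturbation theory \cite{DK,Kato}.
In solid state physics, analogous constraints on the number of states per cell of an exactly invariant space are familiar \cite{DAZ,WPVZ}.
To our knowledge, the sharp window-independent bounds and the general integrality theorem are new.

Section~\ref{s:prelim} fixes the setting.
The first two steps are carried out in Sections~\ref{s:closer} and~\ref{s:average}.
Section~\ref{s:proof} contains the proof of Theorem~\ref{t:main} and its consequences, and Section~\ref{s:sharp} contains the examples.
The third step is purely $C^*$-algebraic and is given in Appendix~\ref{s:app}.

\section{Preliminaries}\label{s:prelim}

Inner products are linear in the first variable.
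We write $\calK$ for the compact operators on $\ell^2(\N)$, with matrix units $e_{kl}$.

\subsection{Projective representations}

Let $\Delta$ be a countable group and $\sigma$ a normalized $2$-cocycle on $\Delta$ with values in the unit circle.
A \emph{$\sigma$-representation} is a map $\pi$ into the unitary operators on a Hilbert space $\calH$ such that $\pi(s)\pi(t)=\sigma(s,t)\pi(st)$.
We call $\sigma$ \emph{real} if $\sigma=e^{2\pi ic}$ for a normalized cocycle $c:\Delta\times\Delta\to\R$.
For time-frequency shifts one has
\[
  \pi(x,\omega)\pi(x',\omega')=e^{2\pi i\,\omega\cdot x'}\pi(x+x',\omega+\omega'),
\]
and this cocycle is real.

\subsection{Localized families}\label{ss:local}

Let $n\in\N$ and $I\subset\Delta\times\{1,\dots,n\}$.
A family $(g_i)_{i\in I}$ in $\calH$ is \emph{localized} if there are vectors $f_k\in\calH$ and functions $c_{k,j}:\Delta\to\CC$ with $|c_{k,j}|\le1$ ($k\in\N$, $j\le n$) such that
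\begin{equation}\label{e:local}
  \sum_{k,l\in\N}\,\sum_{t\in\Delta}|\<f_k,\pi(t)f_l\>|<\infty
  \qquad\text{and}\qquad
  g_{(s,j)}=\sum_{k\in\N}c_{k,j}(s)\,\pi(s)f_k
\end{equation}
for $(s,j)\in I$.
We take $c_{k,j}(s)=0$ for $(s,j)\notin I$, and we regard the $f_k$ and $c_{k,j}$ as part of the data.

Let $\chi_j$ be the indicator function of $\{s:(s,j)\in I\}$, and let $\chi=\chi_1+\dots+\chi_n$.
Denote by $\calD$ the smallest unital $C^*$-subalgebra of $\ell^\infty(\Delta)$ that contains all $c_{k,j}$ and $\chi_j$ and is invariant under right translations.
It is separable.
A \emph{mean} for the family is a state $m$ on $\ell^\infty(\Delta)$ whose restriction to $\calD$ is invariant under right translations.
The corresponding \emph{density} is $m(\chi)$.
If $\Delta$ is amenable, every right-invariant mean on $\Delta$ qualifies.

\begin{ex}\label{ex:orbit}
Let $\Gamma\subset\Delta$ be a subgroup of finite index $\nu$, and let $g_1,\dots,g_N\in\calH$ satisfy
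\begin{equation}\label{e:summable}
  \sum_{t\in\Delta}|\<g_i,\pi(t)g_j\>|<\infty\qquad(i,j\le N).
\end{equation}
Then $(\pi(\gamma)g_j)_{\gamma\in\Gamma,\,j\le N}$ is localized: take $f_k=g_k$ for $k\le N$, $f_k=0$ otherwise, and $c_{k,j}=\delta_{kj}\mathbf 1_\Gamma$.
Here $\calD$ consists of the functions on $\Gamma\backslash\Delta$.
The average over a set of coset representatives is a mean, and the density is $N/\nu$.
Windows in $S_0(\R^d)$ satisfy \eqref{e:summable} for every lattice $\Delta\subset\R^{2d}$; see \cite[Section~12.1]{Groechenig}.
\end{ex}

\subsection{The algebras $\calA$ and $\calB$}

Define unitary operators on $\ell^2(\Delta)$ by
\[
  L(t)\delta_s=\sigma(t,s)\,\delta_{ts},\qquad
  \rho(u)\delta_s=\sigma(s,u^{-1})\,\delta_{su^{-1}}.
\]
By the cocycle identity, $L(t)$ and $\rho(u)$ commute, and $\rho$ is an $\omega$-representation for $\omega(u,v)=\sigma(v^{-1},u^{-1})$.
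If $\sigma$ is real, so is $\omega$.
Viewing $\phi\in\ell^\infty(\Delta)$ as a multiplication operator, we have
\begin{equation}\label{e:translations}
  \rho(u)\,\phi\,\rho(u)^*=\phi(\,\cdot\,u),\qquad L(t)^*\phi\,L(t)=\phi(t\,\cdot\,).
\end{equation}
Let $\calA$ be the closed span of the operators $\rho(u)$, and let $\calB\supset\calA$ be the closed span of the operators $\phi\rho(u)$ with $\phi\in\calD$.
Taking the diagonal is a faithful conditional expectation $\calB\to\calD$ that annihilates $\phi\rho(u)$ for $u\ne e$.
Therefore
\[
  \calA\cong C_r^*(\Delta,\omega),\qquad \calB\cong\calD\rtimes_{\omega,r}\Delta .
\]
The index set is encoded in the projection
\[
  E:=\sum_{j=1}^n\chi_j\otimes e_{jj}\in\calD\otimes\calK .
\]

\section{Localized Riesz sequences: The associated projection}\label{s:closer}

From now on $(g_i)_{i\in I}$ is a localized Riesz sequence with closed span $\calG$, and $P=P_\calG$.
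Let $\calH_0$ be the closed span of all $\pi(s)f_k$.
It is $\pi(\Delta)$-invariant and contains $\calG$.
We now transfer $P$ to $\ell^2(\Delta)\otimes\ell^2(\N)$ in a way that respects the group action.

\begin{prop}\label{p:embed}
There is a partial isometry $J:\calH\to\ell^2(\Delta)\otimes\ell^2(\N)$ with initial space $\calH_0$ such that
\begin{enumerate}
\item[(i)] $J\pi(t)=(L(t)\otimes1)J$ for all $t\in\Delta$;
\item[(ii)] the projection $p:=JPJ^*$ lies in $\calB\otimes\calK$, and $[p]=[E]$ in $K_0(\calB)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $D(\delta_s\otimes e_k)=\pi(s)f_k$.
Since
\[
  \<\pi(s)f_l,\pi(su^{-1})f_k\>=\sigma(s,u^{-1})\<f_l,\pi(u^{-1})f_k\>,
\]
the Gram matrix of these vectors is $G=\sum_{k,l}G_{kl}\otimes e_{kl}$, where
\[
  G_{kl}=\sum_{u\in\Delta}\<f_l,\pi(u^{-1})f_k\>\,\rho(u)\in\calA .
\]
By \eqref{e:local} we have $\sum_{k,l}\|G_{kl}\|<\infty$.
Hence $D$ is bounded and $D^*D=G\in\calA\otimes\calK$.
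Write the polar decomposition as $D=J^*G^{1/2}$.
Then $J$ has initial space $\calH_0$, and $JD=G^{1/2}$.
The operator $D$ intertwines the unitaries $L(t)\otimes1$ and $\pi(t)$, so its polar part does as well.
This proves~(i).

Let $T$ be the synthesis operator of the Riesz sequence.
Thus $T(\delta_s\otimes e_j)=g_{(s,j)}$ for $(s,j)\in I$, and $T$ vanishes on the other basis vectors.
Set
\[
  M_K=\sum_{k\le K}\sum_{j\le n}c_{k,j}\otimes e_{kj}\in\calD\otimes\calK .
\]
For $K'>K$ we have
\[
  \|D(M_{K'}-M_K)\|^2=\|(M_{K'}-M_K)^*G(M_{K'}-M_K)\|\le n\sum_{k,l>K}\|G_{kl}\| .
\]
So $DM_K$ converges in norm, and by \eqref{e:local} the limit is $T$.
It follows that
\[
  JT=\lim_{K\to\infty}G^{1/2}M_K\in\calB\otimes\calK .
\]
By the Riesz property, $T^*T=(JT)^*JT$ is invertible in the corner $E(\calB\otimes\calK)E$.
Taking the inverse in this corner, we obtain $v:=JT(T^*T)^{-1/2}\in\calB\otimes\calK$ with $v^*v=E$ and $vv^*=p$.
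\end{proof}

\section{Approximate invariance: Averaging}\label{s:average}

This section shows that approximate invariance of $\calG$ forces the condition
\begin{equation}\label{e:K}
  [E]\ \text{ lies in the image of }\ K_0(\calA)\to K_0(\calB).\tag{K}
\end{equation}
Neither exactness of $\Delta$ nor the assumption on $\sigma$ is needed here.

\begin{prop}\label{p:average}
Assume that the family admits a mean, and that $\gap(\calG,\calW)<1/\sqrt2$ for a $\pi(\Delta)$-invariant closed subspace $\calW$.
Then $p$ is connected to a projection in $\calA\otimes\calK$ by a norm-continuous path of projections in $\calB\otimes\calK$.
In particular, \eqref{e:K} holds.
\end{prop}

\begin{proof}
Let $m$ be a mean.
For a bounded operator $X$ on $\calH$, define $\EE X$ by
\[
  \<(\EE X)f,h\>=m\bigl(t\mapsto\<X\pi(t)f,\pi(t)h\>\bigr).
\]
Define $\EE$ on the operators on $\ell^2(\Delta)\otimes\ell^2(\N)$ in the same way, using $L(t)\otimes1$.
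Both maps are positive contractions, and $\EE(JXJ^*)=J(\EE X)J^*$.
For $\phi\in\calD$ and $s\in\Delta$, right invariance gives $m(t\mapsto\phi(ts))=m(\phi)$.
Together with \eqref{e:translations} this yields
\[
  \EE\bigl(\phi\rho(u)\otimes k\bigr)=m(\phi)\,\rho(u)\otimes k\qquad(k\in\calK).
\]
Hence $\EE$ maps $\calB\otimes\calK$ into $\calA\otimes\calK$.

Put $\delta=\gap(\calG,\calW)$ and $Q=P_\calW$.
For $f\in\calW$ we have $\|(1-P)f\|\le\delta\|f\|$, and for $f\in\calW^\perp$ we have $\|Pf\|\le\delta\|f\|$.
Thus $X=P$ satisfies
\begin{equation}\label{e:blocks}
  QXQ\ge(1-\delta^2)Q,\qquad (1-Q)X(1-Q)\le\delta^2(1-Q).
\end{equation}
Since $\calW$ and $\calW^\perp$ are invariant, $\EE P$ also satisfies \eqref{e:blocks}.
So does
\[
  X_\theta:=(1-\theta)P+\theta\,\EE P\qquad(0\le\theta\le1).
\]
Let $S=2Q-1$ and $Y=X_\theta-\frac12$.
The off-diagonal blocks of $Y$ cancel in $SY+YS$, and therefore
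\[
  SY+YS=2QYQ-2(1-Q)Y(1-Q)\ge1-2\delta^2>0 .
\]
It follows that $2\|Yf\|\ge(1-2\delta^2)\|f\|$ for all $f$.
As $Y$ is self-adjoint, $\frac12$ is not in the spectrum of $X_\theta$.

The operator $X_\theta$ vanishes on $\calH_0^\perp$.
Hence $\frac12$ is not in the spectrum of
\[
  JX_\theta J^*=(1-\theta)p+\theta\,\EE p\in\calB\otimes\calK
\]
either.
The spectral projections $p_\theta$ of these operators for the interval $(\frac12,\infty)$ form a norm-continuous path in $\calB\otimes\calK$.
We have $p_0=p$, and $p_1\in\calA\otimes\calK$ because $\EE p\in\calA\otimes\calK$.
\end{proof}

If only a single shift is controlled, averaging does not give the best constant.
We use the following lemma instead.

\begin{lem}\label{l:cyclic}
Let $\alpha$ be an automorphism of a unital $C^*$-algebra $C$ with $\alpha^\nu=\mathrm{id}$, where $\nu\ge2$.
If a projection $p\in C$ satisfies $\|p-\alpha(p)\|<\sin(\pi/\nu)$, then $p$ is similar in $C$ to an idempotent fixed by $\alpha$.
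\end{lem}

\begin{proof}
Put $\delta=\|p-\alpha(p)\|$ and $\zeta=e^{2\pi i/\nu}$.
The crossed product $C\rtimes_\alpha\Z/\nu\Z$ contains a unitary $w$ with $w^\nu=1$ that implements $\alpha$.
It carries the dual automorphism $\beta$, which satisfies $\beta(w)=\zeta w$ and has fixed point algebra $C$.
With $S=2p-1$, define
\[
  w_\theta=\bigl(1-\tfrac\theta2\bigr)w+\tfrac\theta2\,SwS\qquad(0\le\theta\le1).
\]
Then $w_0=w$, the element $w_1$ commutes with $p$, and $\beta(w_\theta)=\zeta w_\theta$.

We locate the spectrum of $w_\theta$.
The numerical ranges of $w$ and $SwS$ lie in the convex hull $\Pi$ of the $\nu$-th roots of unity.
Hence the numerical range of $w_\theta$, and with it the spectrum, lies in $\Pi$.
Next, $w_\theta=w(1-a+aU)$, where $a=\theta/2$ and $U=w^*SwS$.
The element $U$ is unitary, and $\|U-1\|=\|w^*Sw-S\|=2\delta$.
For $\xi$ in the spectrum of $U$ we get
\[
  |1-a+a\xi|^2=1-a(1-a)|1-\xi|^2\ge1-\delta^2>\cos^2(\pi/\nu).
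\]
So $w_\theta$ is invertible, with $\|w_\theta^{-1}\|\le(1-\delta^2)^{-1/2}$, and its spectrum avoids the closed disc of radius $\cos(\pi/\nu)$.
The rays of argument $(2k+1)\pi/\nu$ meet $\Pi$ only inside this disc.
Thus the spectrum of $w_\theta$ avoids these rays.

Let $q_k(\theta)$ be the Riesz idempotent of $w_\theta$ for the sector around $\zeta^k$ bounded by two such rays.
These idempotents depend smoothly on $\theta$, annihilate each other, and sum to $1$.
They are permuted cyclically by $\beta$.
Consequently
\[
  Z:=\sum_{k=0}^{\nu-1}q_k'\,q_k
\]
is fixed by $\beta$ and lies in $C$.
Differentiating $q_jq_k=\delta_{jk}q_j$ shows that $Zq_j-q_jZ=q_j'$.
Hence the solution $u(\theta)\in C$ of $u'=Zu$, $u(0)=1$, is invertible and satisfies
\[
  u(\theta)\,q_j(0)\,u(\theta)^{-1}=q_j(\theta);
\]
this is Kato's transformation function \cite[Section~II.4]{Kato}.
Since $p$ commutes with each $q_j(1)$, the idempotent $u(1)^{-1}p\,u(1)\in C$ commutes with each $q_j(0)$.
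It therefore commutes with $w=\sum_j\zeta^jq_j(0)$, which means that it is fixed by $\alpha$.
\end{proof}

\begin{prop}\label{p:cyclic}
In the situation of Example~\ref{ex:orbit}, assume that $\Gamma$ is normal and that $\Delta/\Gamma$ is cyclic of order $\nu\ge2$, generated by the class of $z$.
If $\gap(\calG,\pi(z)\calG)<\sin(\pi/\nu)$, then \eqref{e:K} holds.
\end{prop}

\begin{proof}
Let $\alpha=\Ad(L(z)\otimes1)$.
By \eqref{e:translations}, $\alpha$ fixes $\calA\otimes\calK$ and permutes the indicator functions of the cosets of $\Gamma$ cyclically.
So it is an automorphism of $\calB\otimes\calK$ with $\alpha^\nu=\mathrm{id}$.
The average of its powers maps $\calB\otimes\calK$ into $\calA\otimes\calK$, which is therefore the fixed point algebra.
By Proposition~\ref{p:embed}, $\|p-\alpha(p)\|=\gap(\calG,\pi(z)\calG)$.
Apply Lemma~\ref{l:cyclic} to the unitization of $\calB\otimes\calK$.
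The resulting idempotent lies in the ideal $\calB\otimes\calK$ and is fixed by $\alpha$, so it lies in $\calA\otimes\calK$.
Its class in $K_0(\calB)$ is $[p]=[E]$.
\end{proof}

\section{Proof of the main theorem}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Proposition~\ref{p:average}, condition \eqref{e:K} holds.
Recall that $\calA\cong C_r^*(\Delta,\omega)$ and $\calB\cong\calD\rtimes_{\omega,r}\Delta$, where $\omega$ is real.
Theorem~\ref{t:integral} yields $r\in R_\Delta$ such that $m(\Tr E)=r$ for every invariant state $m$ on $\calD$.
Since $\Tr E=\chi$, this is the claim.
\end{proof}

\begin{rem}\label{r:positive}
If $I\ne\emptyset$, then $r>0$.
Indeed, a mean $m$ composed with the expectation onto $\calD$ is a trace on $\calB$, and its restriction to $\calA$ is the faithful canonical trace.
The projection $p_1\in\calA\otimes\calK$ of Proposition~\ref{p:average} is nonzero and has trace $m(\chi)$.
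\end{rem}

We turn to the consequences, beginning with orbits.

\begin{cor}\label{c:orbit}
Let $\pi$ be a projective unitary representation, with real cocycle, of a countable exact group $\Delta$, and let $\Gamma\subset\Delta$ have finite index $\nu$.
Let $g_1,\dots,g_N$ satisfy \eqref{e:summable}, and assume that $(\pi(\gamma)g_j)_{\gamma\in\Gamma,\,j\le N}$ is a Riesz basis for its closed span $\calG$.
If $N/\nu\notin R_\Delta$, then the following hold.
\begin{enumerate}
\item[(a)] Every $\pi(\Delta)$-invariant closed subspace $\calW$ satisfies $\gap(\calG,\calW)\ge1/\sqrt2$.
\item[(b)] If $\Gamma$ is normal and $z$ generates $\Delta/\Gamma$, then $\gap(\calG,\pi(z)\calG)\ge\sin(\pi/\nu)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Example~\ref{ex:orbit} the density is $N/\nu$, so (a) follows from Theorem~\ref{t:main}.
If (b) failed, Proposition~\ref{p:cyclic} and Theorem~\ref{t:integral} would give $N/\nu\in R_\Delta$.
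\end{proof}

For instance, let $\Gamma\subsetneq\Delta$ be torsion-free lattices in a linear semisimple Lie group, and let $\pi$ be a unitary representation of that group.
Then the span of a Riesz sequence $\pi(\Gamma)g$ that satisfies \eqref{e:summable} makes an angle of at least $45^\circ$ with every $\pi(\Delta)$-invariant subspace.

For nilpotent groups, arbitrary closed overgroups can be treated.

\begin{cor}\label{c:nilpotent}
Let $G$ be a connected, simply connected nilpotent Lie group, let $\pi$ be a projective unitary representation of $G$ with continuous cocycle, and let $\Gamma\subset G$ be a lattice.
Let $g_1,\dots,g_N$ satisfy \eqref{e:summable} for every lattice $\Delta\supset\Gamma$, and assume that $(\pi(\gamma)g_j)_{\gamma\in\Gamma,\,j\le N}$ is a Riesz basis for its closed span $\calG$.
Let $H\supset\Gamma$ be a closed subgroup whose index $[H:\Gamma]$ is infinite or does not divide $N$.
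Then every $\pi(H)$-invariant closed subspace $\calW$ satisfies $\gap(\calG,\calW)\ge1/\sqrt2$.
\end{cor}

\begin{proof}
Since $G$ is simply connected, $\sigma=e^{2\pi ic}$ for a continuous function $c$ with $c(e,e)=0$.
The coboundary of $c$ is continuous and integer-valued, hence zero, and $c$ is normalized for the same reason.
So $\sigma$ is real.
Lattices in $G$ are cocompact, torsion-free, and amenable.
By Corollary~\ref{c:orbit}, it suffices to find a lattice $\Delta$ with $\Gamma\subset\Delta\subset H$ whose index over $\Gamma$ does not divide $N$.
If $H$ is discrete, take $\Delta=H$.

Otherwise the identity component $H^\circ$ is nontrivial, and hence noncompact.
The group $H^\circ\Gamma$ is open in $H$ and therefore closed, so $H^\circ/(\Gamma\cap H^\circ)$ is compact.
Thus $\Gamma\cap H^\circ$ is a nontrivial normal subgroup of the nilpotent group $\Gamma$.
It therefore contains a nontrivial central element $\exp X$ of $\Gamma$.
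As the exponential map is bijective, the group $\exp(\R X)$ lies in $H^\circ$ and commutes with $\Gamma$.
The groups $\Delta_k=\Gamma\exp(k^{-1}\Z X)$ contain $\Gamma$ with finite index.
This index tends to infinity with $k$, because $\Gamma\cap\exp(\R X)$ is discrete.
Take $\Delta=\Delta_k$ with $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:gabor}]
Part~(a) is Corollary~\ref{c:nilpotent} for $G=\R^{2d}$.
Part~(b) is Corollary~\ref{c:orbit}(b) for $\Delta=\La+\Z z$.
The sharpness is shown in Example~\ref{ex:sharp}.
\end{proof}

Finally, we drop all group structure from the Riesz sequence.
Let $\varphi$ be the normalized Gaussian, and write $V_\varphi f(z)=\<f,\pi(z)\varphi\>$.
Let $d(\Delta)$ denote the density of a lattice $\Delta$.

\begin{cor}\label{c:sets}
Let $\La\subset\R^{2d}$ be nonempty, with boundedly many points in each unit ball; repetitions are allowed.
Let $(g_\la)_{\la\in\La}$ be a Riesz basis for $\calG\subset L^2(\R^d)$ such that
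\[
  |V_\varphi g_\la(z)|\le\Theta(z-\la)\qquad(\la\in\La,\ z\in\R^{2d})
\]
for some $\Theta\in L^1(\R^{2d})$.
Let $\Delta\subset\R^{2d}$ be a lattice, and suppose that $\gap(\calG,\calW)<1/\sqrt2$ for some $\pi(\Delta)$-invariant closed subspace $\calW$.
Then $\La$ has a uniform Beurling density, and this density is a positive integer multiple of $d(\Delta)$.
\end{cor}

\begin{proof}
Fix a bounded fundamental domain $\Omega$ for $\Delta$, and write $\la=s+x$ with $s\in\Delta$ and $x\in\Omega$.
Numbering the points of $\La$ in each cell $s+\Omega$ identifies $\La$ with a subset of $\Delta\times\{1,\dots,n\}$.
The function $h_\la=\pi(s)^{-1}g_\la$ satisfies $|V_\varphi h_\la(z)|\le\Theta(z-x)$.

Choose a Parseval Gabor frame $(\pi(k)\psi)_{k\in\La_0}$ over a lattice $\La_0$ with a Schwartz window $\psi$.
Since $V_\varphi$ is an isometry,
\[
  |\<h_\la,\pi(k)\psi\>|\le a_k:=\int\Theta(z)\sup_{x\in\Omega}|V_\varphi\psi(z+x-k)|\,dz .
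\]
The rapid decay of $V_\varphi\psi$ gives $\sum_ka_k<\infty$.
Also, $\sum_{t\in\Delta}|\<\pi(k)\psi,\pi(t)\pi(l)\psi\>|$ is bounded uniformly in $k$ and $l$.
Expanding $h_\la$ in the frame, we obtain \eqref{e:local} with $f_k=a_k\pi(k)\psi$.

By Theorem~\ref{t:main} and Remark~\ref{r:positive}, all invariant means on $\Delta$ assign the same positive integer $r$ to $\chi$.
The averages of $\chi$ over large balls then tend to $r$ uniformly in the center.
Otherwise, a weak-$*$ cluster point of these averages would be an invariant mean with a different value.
So $\La$ has uniform density $r\,d(\Delta)$.
\end{proof}

A closed, cocompact, non-discrete subgroup of $\R^{2d}$ contains lattices of arbitrarily large density.
Hence a space $\calG$ as in Corollary~\ref{c:sets} has gap at least $1/\sqrt2$ from every subspace invariant under such a group.
The case $\calW=L^2(\R^d)$ recovers the Balian--Low theorem for arbitrary index sets.

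\begin{rem}
The summability in \eqref{e:local} is what places $P_\calG$ in a $C^*$-algebra.
Our method therefore says nothing about windows that merely have a finite uncertainty product, a case raised in \cite{CLPV}.
Exactness is used only in Appendix~\ref{s:app}, and we do not know whether Theorem~\ref{t:main} holds without it.
\end{rem}

\section{Sharpness}\label{s:sharp}

The first example attains both constants in Theorem~\ref{t:gabor}, at every density below one.

\begin{ex}\label{ex:sharp}
Let $\La=\alpha\Z\times\beta\Z$ with $\alpha,\beta>0$ and $\alpha\beta>1$.
Choose $\varepsilon>0$ with $2\varepsilon<\min\{1/\alpha,\ \beta-1/\alpha\}$.
Let $b\ge0$ be a smooth function supported in $[-\varepsilon,1/\alpha+\varepsilon]$ such that
\[
  \sum_{k\in\Z}b(\xi+k/\alpha)^2=1\ \text{ on }\R,\qquad b^2\ge\tfrac12\ \text{ on }[0,1/\alpha].
\]
Define a Schwartz function $g$ by $\widehat g=\sqrt\alpha\,b$.
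Its translates along $\alpha\Z$ are an orthonormal basis for a space $\calG_0$.
Let $\calW_0$ be the space of functions with spectrum in $[0,1/\alpha]$.
For different $l\in\Z$, the spaces $M_{l\beta}(\calG_0+\calW_0)$ occupy disjoint frequency bands.
So $(\pi(\la)g)_{\la\in\La}$ is an orthonormal basis for $\calG=\bigoplus_lM_{l\beta}\calG_0$.
The space $\calW=\bigoplus_lM_{l\beta}\calW_0$ is invariant under $\R\times\beta\Z$.
Both gaps can be computed in the band $l=0$.

Identify $f$ with the family of sequences $(\widehat f(\xi+k/\alpha))_{k\in\Z}$, where $\xi\in[0,1/\alpha)$.
The fiber of $\calG_0$ is spanned by the unit vector $v(\xi)=(b(\xi+k/\alpha))_k$, and the fiber of $\calW_0$ is spanned by $e_0$.
Since $\<v(\xi),e_0\>^2\ge\frac12$, we get
\[
  \gap(\calG,\calW)\le1/\sqrt2 .
\]
Up to a scalar, $T_{\alpha/\nu}$ multiplies the $k$-th entry by $e^{-2\pi ik/\nu}$.
The vector $v(\xi)$ has at most two nonzero entries, and they are consecutive.
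Hence its inner product with its image has modulus
\[
  |a+(1-a)e^{2\pi i/\nu}|\ge\cos(\pi/\nu)
\]
for some $a\in[0,1]$.
Therefore $\gap(\calG,T_{\alpha/\nu}\calG)\le\sin(\pi/\nu)$.
By Theorem~\ref{t:gabor}, both estimates are equalities.
Tensoring all spaces with $d-1$ further copies of $\calG$ gives the same values in dimension $d$.
\end{ex}

The next example, a variant of the Wilson basis \cite{DJJ}, shows that Theorem~\ref{t:main} fails for general cocycles.

\begin{ex}\label{ex:wilson}
Let $\Delta=\Z^2\rtimes\Z$, where the generator of $\Z$ acts by $(a,b)\mapsto(-a,b)$.
This group is torsion-free and amenable.
On $\calH=\ell^2(\Z;L^2(\R))$ put
\[
  (U(a,b)f)_k=T_{(-1)^ka}M_{b/2}f_k,\qquad (Bf)_k=f_{k-1}.
\]
Then $\pi((a,b),l)=U(a,b)B^l$ is a projective representation with cocycle $(-1)^{ba'}$.

Let $w$ be a smooth real function supported in $[-1,1]$ with $w(x)^2+w(x-1)^2=1$ on $[0,1]$.
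Define $g\in\calH$ by
\[
  g_0(x)=\tfrac1{\sqrt2}\,w(x),\qquad g_1(x)=\tfrac1{\sqrt2}\,e^{\pi ix}w(x-1),\qquad g_k=0\ \text{ otherwise}.
\]
This vector satisfies \eqref{e:summable}.
The two nonzero components of $U(a,b)g$ are
\[
  (-1)^{ab}\,\frac{e^{\pi iby}}{\sqrt2}\,v_a(y),\qquad
  v_a(y)=\bigl(w(y-a),\ e^{\pi i(y+a)}w(y+a-1)\bigr).
\]
Fix $x\in(0,1)$ and restrict $v_a$ to $x+2\Z$.
The vectors $v_{2j}$ and $v_{2j+1}$ are both supported at $x+2j$ in the first component and at $x-2j$ in the second.
Their values there are
\[
  \bigl(w(x),\ e^{\pi ix}w(x-1)\bigr)\qquad\text{and}\qquad\bigl(w(x-1),\ -e^{\pi ix}w(x)\bigr),
\]
which form an orthonormal basis of $\CC^2$.
So $(v_a)_{a\in\Z}$ is an orthonormal basis of $\ell^2(x+2\Z)^2$.
For $x\in(-1,0)$ the same holds, with the pairs $v_{2j-1},v_{2j}$.
Hence the vectors $U(a,b)g$ form an orthonormal basis of $L^2(\R)^2$.
It follows that $\pi(\Gamma)g$ is an orthonormal basis of $\calH$ for $\Gamma=\Z^2\times2\Z$.
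Its span is $\pi(\Delta)$-invariant, but its density is $1/2$.
\end{ex}

\begin{rem}
The denominator in this example has a general explanation.
Suppose that $\Delta$ has a $k$-dimensional $\sigma_0$-representation $\pi_0$ such that $\sigma\overline{\sigma_0}$ is real.
The vectors $g_{(s,j)}\otimes\overline{\pi_0}(s)e_i$, $i\le k$, form a localized Riesz basis of $\calG\otimes\CC^k$ for the representation $\pi\otimes\overline{\pi_0}$.
Applying Theorem~\ref{t:main} to them shows that, under its other hypotheses, the density lies in $\frac1kR_\Delta$.
In Example~\ref{ex:wilson}, two anticommuting Pauli matrices provide such a representation with $k=2$.
\end{rem}

\appendix

\section{An integrality theorem for twisted crossed products}\label{s:app}

Here we prove the statement that replaces the computation of traces in the irrational rotation algebra.

\begin{thm}\label{t:integral}
Let $\Delta$ be a countable exact group with a real cocycle $\omega$.
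Let $\calD$ be a separable, unital, commutative $\Delta$-$C^*$-algebra, and let $E\in M_n(\calD)$ be a projection.
Assume that $[E]$ lies in the image of
\[
  K_0\bigl(C_r^*(\Delta,\omega)\bigr)\to K_0\bigl(\calD\rtimes_{\omega,r}\Delta\bigr).
\]
Then there is $r\in R_\Delta$ such that $m(\Tr E)=r$ for every invariant state $m$ on $\calD$.
\end{thm}

For a separable $\Delta$-$C^*$-algebra $C$, let
\[
  \mu:\Ktop(\Delta;C)\to K_0(C\rtimes_r\Delta)
\]
be the Baum--Connes assembly map \cite{BCH}.
It is natural with respect to equivariant $*$-homomorphisms.
We use the following facts; surjectivity of $\mu$ for trivial coefficients is not among them.

\begin{enumerate}
\item[(F1)] The inclusion of a free orbit in the universal proper $\Delta$-space induces a natural map $j:K_0(C)\to\Ktop(\Delta;C)$.
The composition $\mu\circ j$ is induced by the inclusion $C\subset C\rtimes_r\Delta$.

\item[(F2)] If an equivariant $*$-homomorphism $C\to C'$ induces isomorphisms $K_*(C\rtimes F)\to K_*(C'\rtimes F)$ for all finite subgroups $F\subset\Delta$, then it induces an isomorphism on $\Ktop$.
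See \cite[Theorem~1.5]{CEO} and \cite[Proposition~1.6]{ELPW}.

\item[(F3)] If $\Delta$ is exact, then $\mu$ has a left inverse $\kappa$ that is natural in $C$.
This is Higson's theorem \cite{Higson}, combined with \cite{Ozawa}.
Namely, there is a compact metrizable amenable $\Delta$-space $Y$ such that $C\to C\otimes C(Y)$ induces an isomorphism on $\Ktop$ and the assembly map for $C\otimes C(Y)$ is bijective.
The map $\kappa$ is induced by $C\to C\otimes C(Y)$, followed by the inverses of these two isomorphisms.

\item[(F4)] The canonical trace of $C_r^*(\Delta)$ takes values in $R_\Delta$ on $\mu(\Ktop(\Delta;\CC))$ \cite[Theorem~0.3]{Lueck}.

\item[(F5)] Let $V$ be an $\overline\omega$-representation on a Hilbert space $\calL$, and let $\Delta$ act on the compact operators $\KK(\calL)$ by $\Ad V$.
Then $(c\otimes k)u_s\mapsto cu_s\otimes kV(s)$ defines an isomorphism
\[
  (C\otimes\KK(\calL))\rtimes_r\Delta\cong(C\rtimes_{\omega,r}\Delta)\otimes\KK(\calL),
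\]
where $u_s$ denotes the canonical unitaries; see \cite{PR} and \cite[Section~1]{ELPW}.
It is natural in $C$ and is the identity on $C\otimes\KK(\calL)$.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{t:integral}]
Write $\omega=e^{2\pi ic}$, and put $\omega_\theta=e^{2\pi i\theta c}$ for $\theta\in[0,1]$.
Let $V_\theta$ be the left regular $\overline{\omega_\theta}$-representation, and let $\KK_\theta$ be $\KK(\ell^2(\Delta))$ with the action $\Ad V_\theta$.
Since $\theta\mapsto V_\theta(s)$ is strongly continuous, these actions define an action on
\[
  \KK_\bullet=C\bigl([0,1],\KK(\ell^2(\Delta))\bigr).
\]
We write $\iota$ for all maps induced by the inclusion $\CC\subset\calD$.

\smallskip
{\bf Step 1.} For $C=\CC$ and $C=\calD$, evaluation induces isomorphisms
\[
  \ev_\theta:\Ktop(\Delta;C\otimes\KK_\bullet)\to\Ktop(\Delta;C\otimes\KK_\theta).
\]
To see this, let $F\subset\Delta$ be a finite subgroup.
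Since $H^2(F,\R)=0$, we have $c(s,t)=b(s)+b(t)-b(st)$ on $F$ for a real function $b$.
Then $s\mapsto e^{2\pi i\theta b(s)}V_\theta(s)$ is an ordinary representation of $F$ that implements $\Ad V_\theta$ and depends strongly continuously on $\theta$.
Using it as in (F5), we identify $(C\otimes\KK_\bullet)\rtimes F$ with $C([0,1],(C\rtimes F)\otimes\KK(\ell^2(\Delta)))$, compatibly with evaluation.
On this algebra evaluation is a homotopy equivalence, so (F2) applies.

\smallskip
{\bf Step 2.} Fix a rank one projection $e$ on $\ell^2(\Delta)$.
Applying $j$ to the class of $E\otimes e$ gives elements
\[
  z_\bullet\in\Ktop(\Delta;\calD\otimes\KK_\bullet),\qquad z_\theta\in\Ktop(\Delta;\calD\otimes\KK_\theta),
\]
with $\ev_\theta z_\bullet=z_\theta$.
By (F1) and (F5), the element $\mu(z_\theta)$ corresponds to the class $[E]$ in $K_0(\calD\rtimes_{\omega_\theta,r}\Delta)$.
The hypothesis thus provides $x\in K_0(\KK_1\rtimes_r\Delta)$ with $\iota x=\mu(z_1)$.
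Put $y_1=\kappa(x)$.
By the naturality in (F3),
\[
  \iota y_1=\kappa(\iota x)=\kappa(\mu(z_1))=z_1 .
\]
By Step~1 there is $y_\bullet\in\Ktop(\Delta;\KK_\bullet)$ with $\ev_1y_\bullet=y_1$.
The elements $\iota y_\bullet$ and $z_\bullet$ have the same image under $\ev_1$, so they are equal, again by Step~1.
Hence $y_0:=\ev_0y_\bullet$ satisfies $\iota y_0=z_0$.
Let $x_0\in K_0(C_r^*(\Delta))$ correspond to $\mu(y_0)$ under (F5).
Then
\begin{equation}\label{e:untwisted}
  \iota x_0=[E]\qquad\text{in the untwisted group }K_0(\calD\rtimes_r\Delta).
\end{equation}

\smallskip
{\bf Step 3.} We claim that $x_0\in\mu(\Ktop(\Delta;\CC))$.
The map $V_0$ is an ordinary representation.
Equip $\KK'=\KK(\ell^2(\Delta)\oplus\CC)$ with the action $\Ad(V_0\oplus1)$.
The corner inclusions $\KK_0\to\KK'$ and $\CC\to\KK'$ are equivariant.
Under (F5) they become corner inclusions in the second tensor factor, for $\Delta$ as well as for its finite subgroups.
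By (F2) they induce isomorphisms on $\Ktop$.
So some $y\in\Ktop(\Delta;\CC)$ has the same image as $y_0$ in $\Ktop(\Delta;\KK')$, and naturality of $\mu$ gives $\mu(y)=x_0$.

By (F4), the canonical trace $r$ of $x_0$ belongs to $R_\Delta$.
An invariant state $m$ on $\calD$, composed with the canonical expectation, is a trace on $\calD\rtimes_r\Delta$ that extends the canonical trace of $C_r^*(\Delta)$.
Applying it to \eqref{e:untwisted} gives $m(\Tr E)=r$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ASW}
A.~Aldroubi, Q.~Sun, and H.~Wang,
\emph{Uncertainty principles and Balian--Low type theorems in principal shift-invariant spaces},
Appl. Comput. Harmon. Anal. 30 (2011), 337--347.

\bibitem{BCH}
P.~Baum, A.~Connes, and N.~Higson,
\emph{Classifying space for proper actions and $K$-theory of group $C^*$-algebras},
Contemp. Math. 167 (1994), 241--291.

\bibitem{CMP}
C.~Cabrelli, U.~Molter, and G.E.~Pfander,
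\emph{Time-frequency shift invariance and the Amalgam Balian--Low theorem},
Appl. Comput. Harmon. Anal. 41 (2016), 677--691.

\bibitem{CMP2}
C.~Cabrelli, U.~Molter, and G.E.~Pfander,
\emph{An Amalgam Balian--Low theorem for symplectic lattices of rational density},
Proc. Int. Conf. on Sampling Theory and Applications, Washington DC, 2015.

\bibitem{CLPP}
A.~Caragea, D.G.~Lee, G.E.~Pfander, and F.~Philipp,
\emph{A Balian--Low theorem for subspaces},
J. Fourier Anal. Appl. 25 (2019), 1673--1694.

\bibitem{CLPV}
A.~Caragea, D.G.~Lee, F.~Philipp, and F.~Voigtlaender,
\emph{A Balian--Low type theorem for Gabor Riesz sequences of arbitrary density},
arXiv:1904.12345.

\bibitem{CLPVq}
A.~Caragea, D.G.~Lee, F.~Philipp, and F.~Voigtlaender,
\emph{A quantitative subspace Balian--Low theorem},
Appl. Comput. Harmon. Anal. 55 (2021), 368--404.

\bibitem{CP}
A.~Caragea and G.E.~Pfander,
\emph{Schwartz-class Gabor windows and the Balian--Low classification},
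arXiv:2609.06255.

\bibitem{CEO}
J.~Chabert, S.~Echterhoff, and H.~Oyono-Oyono,
\emph{Going-down functors, the K\"unneth formula, and the Baum--Connes conjecture},
Geom. Funct. Anal. 14 (2004), 491--528.

\bibitem{DAZ}
I.~Dana, Y.~Avron, and J.~Zak,
\emph{Quantised Hall conductance in a perfect crystal},
J. Phys. C 18 (1985), L679--L683.

\bibitem{DJJ}
I.~Daubechies, S.~Jaffard, and J.-L.~Journ\'e,
\emph{A simple Wilson orthonormal basis with exponential decay},
SIAM J. Math. Anal. 22 (1991), 554--573.

\bibitem{DK}
C.~Davis and W.M.~Kahan,
\emph{The rotation of eigenvectors by a perturbation. III},
SIAM J. Numer. Anal. 7 (1970), 1--46.

\bibitem{ELPW}
S.~Echterhoff, W.~L\"uck, N.C.~Phillips, and S.~Walters,
\emph{The structure of crossed products of irrational rotation algebras by finite subgroups of $\mathrm{SL}_2(\Z)$},
J. Reine Angew. Math. 639 (2010), 173--221.

\bibitem{Elliott}
G.A.~Elliott,
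\emph{On the $K$-theory of the $C^*$-algebra generated by a projective representation of a torsion-free discrete abelian group},
in: Operator algebras and group representations, Vol.~I, Pitman, 1984, 157--184.

\bibitem{EvV}
U.~Enstad and J.T.~van Velthoven,
\emph{A Balian--Low theorem for nilpotent Lie groups},
arXiv:2610.03200.

\bibitem{Groechenig}
K.~Gr\"ochenig,
\emph{Foundations of time-frequency analysis},
Birkh\"auser, Boston, 2001.

\bibitem{GOR}
K.~Gr\"ochenig, J.~Ortega-Cerd\`a, and J.L.~Romero,
\emph{Deformation of Gabor systems},
Adv. Math. 277 (2015), 388--425.

\bibitem{GHW}
E.~Guentner, N.~Higson, and S.~Weinberger,
\emph{The Novikov conjecture for linear groups},
Publ. Math. Inst. Hautes \'Etudes Sci. 101 (2005), 243--268.

\bibitem{Higson}
N.~Higson,
\emph{Bivariant $K$-theory and the Novikov conjecture},
Geom. Funct. Anal. 10 (2000), 563--581.

\bibitem{Kato}
T.~Kato,
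\emph{Perturbation theory for linear operators},
second edition, Springer, 1976.

\bibitem{Lueck}
W.~L\"uck,
\emph{The relation between the Baum--Connes conjecture and the trace conjecture},
Invent. Math. 149 (2002), 123--152.

\bibitem{LT1}
M.~Ludewig and G.C.~Thiang,
\emph{Good Wannier bases in Hilbert modules associated to topological insulators},
J. Math. Phys. 61 (2020), 061902.

\bibitem{LT2}
M.~Ludewig and G.C.~Thiang,
\emph{Large-scale geometry obstructs localization},
J. Math. Phys. 63 (2022), 091902.

\bibitem{Ozawa}
N.~Ozawa,
\emph{Amenable actions and exactness for discrete groups},
C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000), 691--695.

\bibitem{PR}
J.A.~Packer and I.~Raeburn,
\emph{Twisted crossed products of $C^*$-algebras},
Math. Proc. Cambridge Philos. Soc. 106 (1989), 293--311.

\bibitem{TW}
R.~Tessera and H.~Wang,
\emph{Uncertainty principles in finitely generated shift-invariant spaces with additional invariance},
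J. Math. Anal. Appl. 410 (2014), 134--143.

\bibitem{WPVZ}
H.~Watanabe, H.C.~Po, A.~Vishwanath, and M.~Zaletel,
\emph{Filling constraints for spin-orbit coupled insulators in symmorphic and nonsymmorphic crystals},
Proc. Natl. Acad. Sci. USA 112 (2015), 14551--14556.

\end{thebibliography}
\end{document}
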